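\documentclass[12pt]{amsart}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsfonts, amsthm, amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\rank}{rank}
\newcommand{\A}{\mathbb A_F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Oh}{\widehat{\mathcal O}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}

\begin{document}

\begin{abstract} Sawin bounded the sup-norms of newforms of squarefree level $N$ on $GL_2(\mathbb A_{\mathbb F_q(T)})$ by computing the characteristic cycle and polar multiplicities of a perverse sheaf. We give a short proof of his theorem from Dirichlet approximation, Parseval's identity, and the Riemann hypothesis for the twists of the form by characters. The proof is uniform in $q$, needs no local condition on the central character, and gives the stronger bound $|N|^{-1/4+\epsilon}$ for $L^2$-normalized forms over every finite field. \end{abstract}

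\title[Sup-norms from the Riemann hypothesis]{Sup-norms from the Riemann hypothesis: a short proof for newforms of squarefree level over $\mathbb F_q(T)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

How large can a Hecke eigenform be at a single point, in terms of its level? We give a short proof of the following bound over the rational function field.

\begin{theorem}\label{main} Let $F=\Fq(T)$, let $N$ be a squarefree effective divisor of degree $n$ on $\mathbb P^1$, and let $f$ be a cuspidal newform on $GL_2(\A)$ of level $N$ with unitary central character. For every $\epsilon>0$,
\[ \|f\|_\infty = \begin{cases} O\big(e^{\epsilon n} q^{n/4}\big) & \text{if $f$ is Whittaker normalized,}\\[2pt] O\big(e^{\epsilon n} q^{1-n/4}\big) & \text{if $f$ is $L^2$-normalized,}\end{cases} \]
where the implied constants depend only on $\epsilon$. \end{theorem}

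The terminology is that of \cite{Sawin} and is recalled in Subsection \ref{notation}. Since $(2\sqrt q+2)^2>2\sqrt q\,(2\sqrt q+1)$, the case $e^\epsilon=\sqrt2$ already contains the main theorem of that paper.

\begin{corollary}[{\cite[Theorem 1.1]{Sawin}}]\label{sawin} In the two normalizations, $\|f\|_\infty$ is respectively
\[ O\left(\left(\frac{2\sqrt q+2}{\sqrt{2\sqrt q+1}}\right)^{n}\right) \qquad\text{and}\qquad O\left(\left(\frac{2(1+q^{-1/2})}{\sqrt{2\sqrt q+1}}\right)^{n}(\log n)^{3/2}\right). \]
\end{corollary}

The first constant is absolute, as it is in \cite{Sawin}. The second is an absolute constant times $q$. The same factor $q$ arises in Sawin's proof, on passing from one normalization to the other.

Sawin assumes in addition that the central character is trivial on $\Fq^\times\subset F_v^\times$ for each $v$ in the support of $N$. We do not need this. In terms of $|N|=q^n$, the second bound of Corollary \ref{sawin} decays only if $q>9$, and its exponent reaches $-1/4$ only in the limit $q\to\infty$. Theorem \ref{main} gives $|N|^{-1/4+\epsilon}$ for each fixed $q$.

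The only earlier proof of Corollary \ref{sawin} known to us is the original one. It realizes the Whittaker expansion as the trace function of a perverse sheaf, finds the characteristic cycle and polar multiplicities of this sheaf, and then optimizes a sum over ``virtual cusps.'' None of these steps appears below, and no result of \cite{Sawin} is used. Our deep inputs are the Langlands correspondence for $GL_2$ and Deligne's Riemann hypothesis on a curve. Both are also inputs to the original proof.

Over $\mathbb Q$, the first power saving for squarefree level is due to Blomer and Holowinsky \cite{BH}. Harcos and Templier \cite{HT} reached $N^{-1/6+\epsilon}$ by amplification. Khayutin, Nelson, and Steiner \cite{KNS} reached $N^{-1/4+\epsilon}$ for trivial central character, by bounding a fourth moment with theta functions and lattice point counts. They remark that they expect their method to give the same exponent over function fields. Theorem \ref{main} establishes this exponent over $\Fq(T)$ by a different route.

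\subsection{Exponential sums and the sup-norm problem}

The idea is easiest to describe in classical language, ignoring factors of $N^\epsilon$. As in \cite{BH}, Atkin--Lehner operators move any point to height $y\gg1/N$. There a Whittaker normalized form looks like
\[ X^{-1/2}\sum_{w\leq X}\lambda(w)e(wx), \qquad X=1/y\ll N. \]
By Dirichlet's approximation theorem, $e(wx)$ is a combination of about $X^{1/2}$ multiplicative characters. By Parseval's identity its coefficients have $\ell^2$-norm about $1$, and hence $\ell^1$-norm at most about $X^{1/4}$. Under the Riemann hypothesis, the sum of $\lambda$ against each character is at most about $X^{1/2}$. So the form is at most about $N^{1/4}$.

This treatment of additive twists is well known. Hayes \cite{Hayes} used it for sums over irreducible polynomials. For the M\"obius function it gives the exponent $3/4$ of Baker and Harman \cite{BakerHarman}, which was carried over to $\Fq[T]$ by Porritt \cite{Porritt} and by Bienvenu and L\^e \cite{BL}. Section \ref{additive} follows the same pattern as these last two papers. Our observation is that this method suffices for Sawin's theorem.

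Uniformity in $q$ takes one more step. When $q$ is large, applying the Riemann hypothesis to each character separately loses a factor exponential in $n$. But we need only a mean square over the characters, and we bound this by a crude form of Soundararajan's method for moments \cite{Sound}.

\subsection{Notation and standard results}\label{notation}

For a place $v$ of $F$, write $\mathcal O_v\subset F_v$ for the valuation ring and $\varpi_v$ for a uniformizer, and put $\Oh=\prod_v\mathcal O_v$. An idele $t$ has divisor $\Div t=\sum_v v(t_v)[v]$ and degree $\deg t=\deg\Div t$, so that $|t|=q^{-\deg t}$. We often use that divisors of degree zero on $\mathbb P^1$ are principal. We write $v\mid N$ if $v$ lies in the support of $N$, and set
\[ \ba(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad \bb(y,z)=\begin{pmatrix}y&z\\0&1\end{pmatrix}. \]
The notation $X\ll Y$ means $|X|\leq CY$ with $C$ depending only on $\epsilon$, and in particular not on $q$. As $\epsilon$ is arbitrary, we may replace it by a fixed multiple at the end of a proof.

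Let $\Gamma_0(N)$ consist of the $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in GL_2(\Oh)$ with $c\equiv0$ modulo $N$, and let $\Gamma_1(N)$ be the subgroup where also $d\equiv1$. A \emph{cuspidal newform of level $N$} is a cuspidal Hecke eigenfunction $f$ on $GL_2(F)\backslash GL_2(\A)/\Gamma_1(N)$ whose eigenvalues occur at no smaller level. By strong multiplicity one, it lies in a cuspidal representation $\pi=\bigotimes_v\pi_v$ of conductor $N$. Let $\omega=\prod_v\omega_v$ be the central character of $\pi$. Multiplying $f(g)$ by $e^{i\vartheta\deg\det g}$ for a suitable real $\vartheta$ does not change $|f|$, so \emph{we assume from now on that $\omega$ has finite order}. Note that $|f|$ is invariant under the center and under $\Gamma_0(N)=\Oh^\times\Gamma_1(N)$, and that $\omega_v$ is trivial on $1+\varpi_v\mathcal O_v$.

Define a multiplicative function $\lambda$ on effective divisors by
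\[ L(s,\pi_v)=\sum_{j\geq0}\lambda(j[v])\,q^{-js\deg v}, \]
and put $\lambda(D)=0$ if $D$ is not effective. Fix a nontrivial additive character $\psi_0$ of $\Fq$. For $z\in\A$ put $\psi(z)=\psi_0(\langle z,dT\rangle)$, using the $\Fq$-valued residue pairing. Let $\delta$ be an idele with $\Div\delta=\Div dT=-2[\infty]$.

We rely on the following three standard results.

\medskip\noindent
\textbf{(A) The Whittaker expansion} (\cite[\S11]{JL}, \cite{Casselman}, \cite{JPSS}). In the Whittaker model of $\pi_v$ for the unramified character $x\mapsto\psi(x/\delta_v)$ of $F_v$, the vectors fixed by $\Gamma_1(N)_v$ form a line. This line is spanned by a function $W_v$ with $W_v(\ba(t))=|t|_v^{1/2}\lambda(v(t)[v])$ for $t\in F_v^\times$. There is a constant $C_f$ such that
\[ f(g)=C_f\sum_{w\in F^\times}\prod_vW_v(\ba(w\delta_v)g_v). \]
In particular, if $\deg y=m+2$, then
\begin{equation}\label{fourier} f(\bb(y,z))=C_f\,q^{-m/2}\sum_{w\in F^\times}\psi(wz)\,\lambda(\Div(w\delta y)). \end{equation}

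\medskip\noindent
\textbf{(B) The Langlands correspondence} (due to Drinfeld for $GL_2$; see \cite[Th\'eor\`emes VI.9, VI.10]{Lafforgue}). Fix a prime $\ell\nmid q$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. There is an irreducible lisse sheaf $\mathcal F$ of rank two on $\mathbb P^1-N$, pure of weight zero, with the same conductor and local $L$-factors as $\pi$. Thus $|\lambda(j[v])|\leq j+1$ for all $v$ (for $v\mid N$, see \cite[1.8.1]{Deligne}). Since $N$ is squarefree, $\mathcal F$ is tamely ramified. Since $L(s,\pi)$ is a polynomial of degree $n-4$ in $q^{-s}$, we have $n\geq4$.

\medskip\noindent
\textbf{(C) The Riemann hypothesis} (\cite[3.3.1]{Deligne}; for the formulas, see \cite[Chapter 2]{Katz}). Let $S$ be a nonempty finite set of places and $\mathcal G$ a lisse sheaf on $\mathbb P^1-S$, pure of weight zero. Put $H^i=H^i_c((\mathbb P^1-S)_{\overline{\mathbb F}_q},\mathcal G)$. For $j\geq1$,
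\[ \sum_{v\notin S,\ \deg v\mid j}\deg v\cdot\tr\big(\Frob_v^{j/\deg v},\mathcal G\big)=\tr(\Frob_q^j,H^2)-\tr(\Frob_q^j,H^1). \]
Here $H^2$ is the space of geometric coinvariants of $\mathcal G$, with Frobenius multiplied by $q$. The eigenvalues on $H^1$ have absolute value at most $q^{1/2}$, and
\[ \dim H^1=\dim H^2-2\rank\mathcal G+\sum_{v\in S}(\rank\mathcal G+\Sw_v\mathcal G)\deg v. \]

\begin{definition} The form $f$ is \emph{Whittaker normalized} if $\omega$ has finite order and $C_f=1$. Give $PGL_2(\A)$ the Haar measure for which the image of $\Gamma_1(N)$ has mass $1$. The form $f$ is \emph{$L^2$-normalized} if the integral $\|f\|_2^2$ of $|f|^2$ over $PGL_2(F)\backslash PGL_2(\A)$ is $1$. \end{definition}

\subsection{Plan of paper}

Section \ref{multiplicative} bounds the sums of $\lambda$ against multiplicative characters in mean square. Section \ref{additive} deduces a bound for sums against additive characters, over divisors of degree at most $n-2$. Section \ref{conclusion} shows that every value of $f$ is such a sum, and so proves the theorem. Changing the normalization requires only a rough lower bound for $\|f\|_2$, which is proved in Appendix \ref{appendix}.

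\section{Bounding the multiplicative twists}\label{multiplicative}

In this section we prove a Lindel\"of bound on average, uniformly in $q$. Let $Q=\sum_vQ_v[v]$ be any effective divisor of degree $k=\lfloor n/2\rfloor$, let $S$ be the support of $N+Q$, and put
\[ R=\prod_{v\mid Q}\mathcal O_v/\varpi_v^{Q_v},\qquad G=R^\times/\Fq^\times. \]
Thus $|R|=q^k$. Let $\mathcal U\subset F^\times$ be the group of functions with no zero or pole in $S$. Choose a divisor $A$ of degree one prime to $S$, for instance the difference of two places of large consecutive degrees. Every divisor $D$ prime to $S$ can be written as
\[ D=\Div h_D+(\deg D)A, \]
with $h_D\in\mathcal U$ unique up to $\Fq^\times$.

\begin{definition} A character $\chi$ of $\mathcal U$ is \emph{admissible} if it is trivial on $\Fq^\times$ and on the functions congruent to $1$ modulo $N+Q$. For such $\chi$ we put $\chi(D)=\chi(h_D)$ and
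\[ c_l(\chi)=q^{-l/2}\sum_{\substack{D\text{ prime to }S\\ \deg D=l}}\lambda(D)\chi(D). \]
\end{definition}

Then $D\mapsto\chi(D)$ is a ray class character of finite order and conductor at most $N+Q$. The characters of $G$ give admissible characters, by reduction modulo $Q$. Taking the logarithm of the Euler product gives
\begin{equation}\label{euler} \sum_{l\geq0}c_l(\chi)u^l=\exp\Big(\sum_{j\geq1}p_j(\chi)\frac{u^j}{j}\Big),\qquad p_j(\chi)=\sum_{v\notin S,\ \deg v\mid j}\Lambda_j(v)\,\chi\Big(\frac{j}{\deg v}[v]\Big), \end{equation}
where $\Lambda_j(v)=q^{-j/2}\deg v\cdot\tr(\Frob_v^{j/\deg v},\mathcal F)$.

\begin{lemma}\label{individual} For admissible $\chi$ and all $j,l$, we have $|p_j(\chi)|\leq3n$ and $|c_l(\chi)|\leq8^n$. \end{lemma}

\begin{proof} Apply (C) to $\mathcal F\otimes\mathcal L$, where $\mathcal L$ is the rank one sheaf attached to $\chi$ by class field theory. The tensor product is irreducible of rank two, so it has no nonzero quotient on which the fundamental group acts through the abelian group $\operatorname{Gal}(\overline{\mathbb F}_q/\Fq)$. Hence $H^2=0$. As $\mathcal F$ is tame,
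\[ \dim H^1=-4+2\sum_{v\in S}(1+\Sw_v\mathcal L)\deg v\leq2\deg(N+Q)\leq3n. \]
So $p_j(\chi)=-\sum_i\theta_i^j$ for at most $3n$ numbers $\theta_i$ with $|\theta_i|\leq1$, and the series \eqref{euler} equals $\prod_i(1-\theta_iu)$. Both bounds follow. \end{proof}

\begin{lemma}\label{meansquare} For admissible $\nu$ and $0\leq l\leq n$, we have
\[ \frac1{|G|}\sum_{\chi\in\widehat G}|c_l(\nu\chi)|^2\ll e^{\epsilon n}. \]
\end{lemma}

\begin{proof} Choose $J\geq1$, depending only on $\epsilon$, with $3\sum_{j>J}e^{-\epsilon j}\leq\epsilon$. Call $\chi$ \emph{good} if $|p_j(\nu\chi)|\leq n^{3/4}$ for all $j\leq J$, and \emph{bad} otherwise. For good $\chi$, apply Cauchy's estimate to \eqref{euler} on the circle $|u|=e^{-\epsilon}$, using Lemma \ref{individual} for $j>J$. This gives
\[ |c_l(\nu\chi)|\leq e^{\epsilon l}\exp(Jn^{3/4}+\epsilon n)\ll e^{3\epsilon n}. \]
For bad $\chi$ we have $|c_l(\nu\chi)|^2\leq64^n$. So it suffices to show that the proportion of bad characters is $\ll64^{-n}$.

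Let $D\neq D'$ be effective divisors prime to $S$, of the same degree less than $k$. Then $h_D/h_{D'}$ is a nonconstant function with fewer than $k$ poles, counted with multiplicity, so it is not congruent to a constant modulo $Q$. Hence $\sum_{\chi\in\widehat G}\chi(D)\overline{\chi(D')}=0$.

Now put $r=\lfloor(k-1)/J\rfloor$ and let $j\leq J$, so that $jr<k$. Expand $|p_j(\nu\chi)|^{2r}$ as a sum over pairs of $r$-tuples of places. By the orthogonality just proved, a pair survives averaging over $\chi$ only if one tuple is a permutation of the other. Also
\[ \sum_{v\notin S,\ \deg v\mid j}|\Lambda_j(v)|^2\leq4jq^{-j}\sum_{\deg v\mid j}\deg v=4jq^{-j}(q^j+1)\leq6j. \]
Therefore
\[ \frac1{|G|}\sum_{\chi\in\widehat G}|p_j(\nu\chi)|^{2r}\leq r!\,(6j)^r\leq(6jr)^r\leq(3n)^r. \]
By Markov's inequality, the proportion of bad characters is at most $J(3/\sqrt n)^r$. Since $r\geq n/(2J)-3$, this decays faster than any exponential in $n$, and so is $\ll64^{-n}$. \end{proof}

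\begin{remark} Trivially $|p_j(\chi)|\leq3q^{j/2}$, so for fixed $q$ and large $n$ every character is good. The last two paragraphs of the proof serve only to make the constant independent of $q$. \end{remark}

\section{Bounding the additive twists}\label{additive}

We first treat sums over divisors prime to $S$, keeping the notation of Section \ref{multiplicative}. We then choose $Q$ by Dirichlet approximation and remove the coprimality condition. All linear forms are over $\Fq$.

\begin{lemma}\label{coprime} Let $\kappa$ be a character of $\mathcal U$ trivial on the functions congruent to $1$ modulo $N$, let $\beta$ be a linear form on $R$, and let $0\leq l\leq n$. Then
\[ \Sigma:=q^{-l/2}\sum_{h\in\mathcal U}\psi_0(\beta(h))\,\kappa(h)\,\lambda(\Div h+lA)\ll e^{\epsilon n}q^{n/4}. \]
\end{lemma}

\begin{proof} Extend $\kappa|_{\Fq^\times}$ to a character $\kappa_0$ of $R^\times$, taking $\kappa_0=1$ if this restriction is trivial. Then $\nu=\kappa/\kappa_0$ is admissible, and
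\[ \phi(x)=\sum_{a\in\Fq^\times}\kappa_0(ax)\,\psi_0(\beta(ax)) \]
is a function on $G$. Write $\phi=\sum_{\chi\in\widehat G}\hat\phi(\chi)\chi$. Grouping the $h$ according to $D=\Div h+lA$, we find
\[ \Sigma=q^{-l/2}\sum_{\substack{D\text{ prime to }S\\ \deg D=l}}\lambda(D)\nu(D)\phi(h_D)=\sum_{\chi\in\widehat G}\hat\phi(\chi)\,c_l(\nu\chi). \]
The Cauchy--Schwarz inequality, Parseval's identity, and Lemma \ref{meansquare} give
\begin{equation}\label{cs} |\Sigma|^2\ll e^{\epsilon n}\sum_{x\in G}|\phi(x)|^2. \end{equation}

If $\beta\neq0$, the $q-1$ additive characters $x\mapsto\psi_0(a\beta(x))$ of $R$ are distinct, so
\[ \sum_{x\in G}|\phi(x)|^2\leq\frac1{q-1}\sum_{x\in R}\Big|\sum_{a\in\Fq^\times}\kappa_0(a)\psi_0(a\beta(x))\Big|^2=q^k\leq q^{n/2}, \]
and we are done.

If $\beta=0$, then $\phi$ is the constant $0$ or $q-1$. For $q\leq8^4$, the sum in \eqref{cs} is at most $(q-1)^2|G|\leq8^4q^k$, which is enough. For $q>8^4$, Lemma \ref{individual} and $n\geq4$ give $|\Sigma|\leq q\,|c_l(\nu)|\leq q\,8^n\leq8^4q^{n/4}$. \end{proof}

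The next lemma is Dirichlet's approximation theorem in the form we need.

\begin{lemma}\label{dirichlet} Let $t$ be an idele of degree $m$, with $0\leq m\leq n-2$, and let $\alpha$ be a linear form on $V=\{w\in F: wt\in\Oh\}$. There are an effective divisor $Q$ of degree $k=\lfloor n/2\rfloor$ and a linear form $\beta$ on the corresponding ring $R$ such that $\alpha(w)=\beta(wt)$ for all $w\in V$. \end{lemma}

\begin{proof} Identify $V$ with the binary forms of degree $m$, in such a way that $\Div(wt)$ is the divisor of zeros of the form attached to $w$. Asking that $\alpha$ vanish on all multiples of a form $P$ of degree $k$ imposes $\max(m-k+1,0)\leq k$ linear conditions on the $k+1$ coefficients of $P$. Let $Q$ be the divisor of a nonzero solution. Then $\alpha$ vanishes on the kernel of the map $V\to R$ given by $w\mapsto wt$. So it defines a linear form on the image, which we extend to $R$. \end{proof}

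The Atkin--Lehner operators will modify the coefficients slightly at places dividing $N$. For a divisor $0\leq M\leq N$, put $\omega_M=\prod_{v\mid M}\omega_v$. Let $\lambda_M$ be the multiplicative function obtained from $\lambda$ by conjugating the values $\lambda(j[v])$ for $v\mid M$.

\begin{proposition}\label{twist} For $0\leq M\leq N$, $z\in\A$, and an idele $t$ of degree $m\leq n-2$, we have
\[ q^{-m/2}\sum_{w\in F^\times}\psi(wz)\,\omega_M(w)\,\lambda_M(\Div(wt))\ll e^{\epsilon n}q^{n/4}. \]
\end{proposition}

\begin{proof} Every term vanishes if $m<0$. Otherwise apply Lemma \ref{dirichlet} to $\alpha(w)=\langle wz,dT\rangle$, and use the resulting $Q$ to define $S$, $\mathcal U$, and $A$. In every nonzero term we have $\psi(wz)=\psi_0(\beta(wt))$.

Sort the terms by the part $E$ of $\Div(wt)$ supported on $S$. Only effective $E$ with $l=m-\deg E\geq0$ contribute. For such $E$, choose $w_E\in F^\times$ with $\Div(w_Et)=E+lA$. The corresponding $w$ are the $w_Eh$ with $h\in\mathcal U$, and for these
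\[ \lambda_M(\Div(wt))=\lambda_M(E)\,\lambda(\Div h+lA). \]
As $w_Et$ is integral at the places of $S$, the map $x\mapsto\beta(w_Etx)$ is a linear form on $R$. We apply Lemma \ref{coprime} with this form and $\kappa=\omega_M$. The quantity to be estimated is then
\[ \ll e^{\epsilon n}q^{n/4}\sum_{\substack{E\text{ supported on }S\\ \deg E\leq n}}|\lambda(E)|\,q^{-\deg E/2}. \]

Put $x_v=(e^{-\epsilon}q^{-1/2})^{\deg v}\leq2^{-1/2}$. There are at most $2q^j$ places of degree $j$, so $\sum_vx_v^2\leq2\sum_{j\geq1}e^{-2\epsilon j}\leq1/\epsilon$. Using $|\lambda(j[v])|\leq j+1$, and then Cauchy--Schwarz with $|S|\leq2n$, we bound the sum over $E$ by
\[ e^{\epsilon n}\prod_{v\in S}(1-x_v)^{-2}\leq e^{\epsilon n}\exp\Big(4\sum_{v\in S}x_v\Big)\leq e^{\epsilon n}\exp\big(4\sqrt{2n/\epsilon}\big)\ll e^{2\epsilon n}. \qedhere \]
\end{proof}

\section{Atkin--Lehner operators and the main theorem}\label{conclusion}

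It remains to express an arbitrary value of $f$ as a sum of the kind in Proposition \ref{twist}. For $v\mid N$ put $\sigma_v=\left(\begin{smallmatrix}0&1\\ \varpi_v&0\end{smallmatrix}\right)\in GL_2(F_v)$, and for $0\leq M\leq N$ put $\sigma_M=\prod_{v\mid M}\sigma_v$. The next two lemmas are familiar over number fields; compare \cite[\S2]{BH} for the first and \cite[\S2]{Saha} for the second.

\begin{lemma}\label{reduction} Every $g\in GL_2(\A)$ lies in $GL_2(F)\,\A^\times\,\bb(y,z)\,\sigma_M\,\Gamma_0(N)$ for some $0\leq M\leq N$, $z\in\A$, and idele $y$ with $\deg y\leq n$. \end{lemma}

\begin{proof} Vector bundles on $\mathbb P^1$ are sums of line bundles \cite{HM}, so the double coset $GL_2(F)\,g\,GL_2(\Oh)$ contains a diagonal matrix. We may swap its entries, as $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ lies in both groups. Hence $g\in GL_2(F)\,\A^\times\,\ba(y_0)\,\mathbf k$ with $\deg y_0\leq0$ and $\mathbf k\in GL_2(\Oh)$.

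Let $M$ be the sum of the $v\mid N$ with $\mathbf k_v\notin\Gamma_0(N)_v$. Since $N$ is squarefree, the lower left entry of $\mathbf k_v$ is a unit for $v\mid M$. So for some $x_v\in\mathcal O_v$ the coset $\mathbf k_v\Gamma_0(N)_v$ contains
\[ \begin{pmatrix}x_v&1\\1&0\end{pmatrix}=\varpi_v^{-1}\,\bb(\varpi_v,x_v)\,\sigma_v. \]
This proves the lemma with $y=y_0\prod_{v\mid M}\varpi_v$. \end{proof}

\begin{lemma}\label{atkinlehner} For $v\mid N$ there is a number $\xi_v$ of absolute value $1$ such that
\[ W_v(g\sigma_v)=\xi_v\,\omega_v(\det g)\,\overline{W_v(\ba(-1)g)}\qquad\text{for all }g\in GL_2(F_v). \]
\end{lemma}

\begin{proof} The functions $W_v(g\sigma_v)$ and $\omega_v(\det g)\overline{W_v(\ba(-1)g)}$ are nonzero and lie in the Whittaker model of $\pi_v$. For the second, this is because $\overline{\pi}_v\cong\pi_v^\vee\cong\pi_v\otimes\omega_v^{-1}$, by unitarity and \cite[Theorem 2.18]{JL}.

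Right translation by $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(N)_v$ multiplies $W_v$ by $\omega_v(d)$. Conjugation by $\sigma_v$ preserves this group and swaps $a$ and $d$, and $\omega_v(ad-bc)=\omega_v(ad)$. So both functions are multiplied by $\omega_v(a)$. Their translates by $\sigma_v^{-1}$ are therefore fixed by $\Gamma_1(N)_v$, and are proportional by (A). This gives the identity for some $\xi_v$. Applying it twice gives $|W_v(g\sigma_v^2)|=|\xi_v|^2|W_v(g)|$. As $\sigma_v^2$ is central, $|\xi_v|=1$. \end{proof}

We can now prove the theorem, in a form that covers both normalizations.

\begin{theorem}[Theorem \ref{main}] For a cuspidal newform $f$ of squarefree level $N$ of degree $n$, with central character of finite order, we have
\[ \|f\|_\infty\ll e^{\epsilon n}q^{n/4}\,|C_f|\qquad\text{and}\qquad\|f\|_\infty\ll e^{\epsilon n}q^{1-n/4}\,\|f\|_2. \]
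The second bound holds for every unitary central character. \end{theorem}

\begin{proof} By Lemma \ref{reduction} it suffices to bound $f(\bb(y,z)\sigma_M)$ when $\deg y\leq n$. Put $t=\delta y$ and $m=\deg t\leq n-2$. We have $\ba(w\delta)\bb(y,z)=\bb(1,w\delta z)\ba(wt)$, so (A) and Lemma \ref{atkinlehner} give
\[ f(\bb(y,z)\sigma_M)=C_f\,\omega_M(t)\Big(\prod_{v\mid M}\xi_v\Big)\,q^{-m/2}\sum_{w\in F^\times}\psi(wz)\,\omega_M(w)\,\lambda_M(\Div(wt)). \]
The first bound is now Proposition \ref{twist}. The second follows because $|C_f|\leq4\sqrt n\,q^{1-n/2}\|f\|_2$, by Lemma \ref{norm} below. It extends to unitary central characters by the twist described in Subsection \ref{notation}. \end{proof}

\appendix

\section{A lower bound for the $L^2$-norm}\label{appendix}

The Rankin--Selberg method evaluates $\|f\|_2$ exactly, but we can afford to lose a power of $n$. So we use the classical argument that bounds Fourier coefficients in mean square by the $L^2$-norm (compare \cite[Theorem 3.2]{Iwaniec}), together with the prime number theorem for $\mathcal F\otimes\mathcal F^\vee$.

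\begin{lemma}\label{primes} For $m=4n$ we have $\sum_{\deg D=m}|\lambda(D)|^2\geq q^m/(2m)$. \end{lemma}

\begin{proof} Apply (C) to $\mathcal F\otimes\mathcal F^\vee$ on $\mathbb P^1-N$, with $j=m$. By purity its local traces are the squared absolute values of those of $\mathcal F$. It is tame of rank four, so $\dim H^1\leq4n$.

The eigenvalues on $H^2$ are the numbers $q/\zeta$, where $\zeta$ runs over the eigenvalues of Frobenius on the geometric endomorphisms of $\mathcal F$. By irreducibility, an eigenvector is an isomorphism between $\mathcal F$ and its twist by $\zeta^{\deg}$, and taking determinants gives $\zeta^2=1$. The identity has $\zeta=1$. As $m$ is even, the trace on $H^2$ is therefore at least $q^m$.

The places whose degree properly divides $m$ contribute at most $4\sum_{i=1}^{m/2}(q^i+1)\leq12q^{m/2}$. Since $q^{m/2}\geq4^n\geq8n+24$, we conclude that
\[ m\sum_{\deg v=m}|\lambda([v])|^2\geq q^m-(4n+12)q^{m/2}\geq q^m/2. \qedhere \]
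\end{proof}

\begin{lemma}\label{norm} We have $\|f\|_2^2\geq|C_f|^2q^{n-2}/(16n)$. \end{lemma}

\begin{proof} Let $m=4n$ and fix an idele $y$ of degree $m+2$. Let $Z$ be a set of representatives for $\A/(F+y\Oh)$, and put $g_z=\bb(y,z)$. The characters of this quotient are the $z\mapsto\psi(wz)$ with $w\in F$ and $w\delta y\in\Oh$, so $|Z|=q^{m+1}$. By \eqref{fourier}, Parseval's identity, and Lemma \ref{primes},
\begin{equation}\label{parseval} \sum_{z\in Z}|f(g_z)|^2=|C_f|^2\,q(q-1)\sum_{\deg D=m}|\lambda(D)|^2\geq|C_f|^2\,\frac{q^{m+2}}{16n}. \end{equation}
Let $K$ be the common image of $\Gamma_0(N)$ and $\Gamma_1(N)$ in $PGL_2(\A)$. The left side of \eqref{parseval} is the integral over $PGL_2(F)\backslash PGL_2(\A)$ of $|f(g)|^2$ times the number of pairs $(\gamma,z)\in PGL_2(F)\times Z$ with $\gamma g\in g_zK$. It suffices to show that this number is at most $q^{m+4-n}$. If it is nonzero, we may take $g=g_{z_0}$ with $z_0\in Z$.

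For such a pair, any lift of $\gamma$ to $GL_2(F)$ has $g_z^{-1}\gamma g_{z_0}\in\tau\,\Gamma_0(N)$ for an idele $\tau$. Determinants show that $\deg\tau=0$, so $\tau\in F^\times\Oh^\times$. Hence $q-1$ of the lifts satisfy
\begin{equation}\label{lift} g_z^{-1}\gamma g_{z_0}\in\Gamma_0(N). \end{equation}

We count the solutions $(\gamma,z)\in GL_2(F)\times Z$ of \eqref{lift}. If $\gamma$ has bottom row $(c,d)$, the matrix in \eqref{lift} has bottom row $(cy,\,cz_0+d)$. So there are at most $q^{m+3-n}$ choices for $c$, and then at most $q$ for $d$. There are $q-1$ choices for $\det\gamma\in\Fq^\times$.

These data determine the solution. Indeed, if $(\gamma',z')$ is a solution with the same data, then $\gamma'=\bb(1,x)\gamma$ with $x\in F$, and
\[ g_{z'}^{-1}\,\bb(1,x)\,g_z=\bb\big(1,(x+z-z')/y\big)\in\Gamma_0(N). \]
This forces $z'=z$ and $x\in F\cap y\Oh=0$. So \eqref{lift} has at most $(q-1)q^{m+4-n}$ solutions, and dividing by $q-1$ finishes the proof. \end{proof}

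\end{document}
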